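\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,textwidth=146mm,textheight=220mm,centering]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
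\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Nm}{Nm}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.1em,itemsep=3pt}
\title[Sharp bounds for Picard numbers]{Sharp bounds for Picard numbers of log Calabi--Yau pairs over Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a complex $\delta$-log canonical weak Fano variety of dimension $d\ge2$, and let $(X,B)$ be an $\eps$-log canonical pair with $-(K_X+B)$ nef. We show that at most $C\eps^{-d(d+1)/2}$ exceptional divisors over $X$ have log discrepancy at most one, where $C$ depends only on $d$ and $\delta$. The same bound follows for the Picard number of every $\eps$-log canonical log Calabi--Yau pair which contracts birationally to such an $X$. The exponent is optimal in every dimension, already for $X=\PP^d$. The proof compares an arbitrary boundary with a complement of bounded index, uniformly in $\eps$ and on all divisors at once. Toric examples show that, without the contraction to $X$, the exponent must be at least $2^d-1$.
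\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A \emph{log Calabi--Yau pair} is a projective pair $(Y,\Theta)$ over $\C$ with $\Theta\ge0$ and $K_Y+\Theta\sim_\Q0$. Suppose that the pair is $\eps$-lc and that $Y\dashrightarrow X$ is a birational contraction. Let $B$ be the push-forward of $\Theta$. Every contracted divisor has log discrepancy at most one for $(X,B)$. The Picard number of $Y$ is therefore controlled by the value at $s=1$ of
\[
 N(X,B;s):=\#\{E\text{ exceptional over }X:\ A_{X,B}(E)\le s\}.
\]
Here $A_{X,B}$ is the log discrepancy, and divisors are identified when they define the same valuation. We ask how fast this number can grow as $\eps$ tends to zero.

For smooth rational surfaces, Bie \cite[Theorem~1.2]{Bie} proved that $\rho(Y)\le18\eps^{-3}$ and that the exponent three is optimal. That argument follows a sequence of point blowups in the fibres of a ruling. In higher dimension, when $X$ lies in a bounded family, Birkar's work gives a bound for each fixed $\eps$ \cite[Lemma~4.21]{BirFT}, but no rate of growth.

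We determine the rate in every dimension when $X$ lies in a bounded family of weak Fano varieties. Throughout, $0<\eps,\delta\le1$. A \emph{weak Fano variety} is a projective klt variety with nef and big anticanonical divisor.

\begin{theorem}\label{thm:main}
For $d\ge2$ there is a constant $C=C(d,\delta)$ with the following property. Let $X$ be a $\delta$-lc weak Fano variety of dimension $d$. Let $B\ge0$ be a $\Q$-divisor such that $(X,B)$ is $\eps$-lc and $-(K_X+B)$ is nef. Then
\begin{equation}\label{eq:main}
 N(X,B;s)\le C\,s^d\,\eps^{-d(d+1)/2}
 \qquad(\eps\le s\le1).
\end{equation}
This order is optimal. For $X=\PP^d$ and a sequence of values $\eps\to0$, there are boundaries $B$ for which the reverse inequality holds, with a smaller positive constant, for all $3\eps\le s\le1$.
\end{theorem}

There is no condition on the coefficients of $B$, on its number of components, or on the singularities of its support.

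\begin{corollary}\label{cor:picard}
Let $(Y,\Theta)$ be an $\eps$-lc log Calabi--Yau pair of dimension $d\ge2$.
\begin{enumerate}
\item If $Y$ has a birational contraction to a $\delta$-lc weak Fano variety, then
\[
 \rho(Y)\le C(d,\delta)\,\eps^{-d(d+1)/2}.
\]
The exponent is optimal among pairs with a birational morphism to $\PP^d$.
\item If $Y$ is uniruled, then either $\rho(Y)\le C(d)\,\eps^{-d(d+1)/2}$, or $Y$ is birational to a Mori fibre space whose base has positive dimension.
\end{enumerate}
\end{corollary}

By (ii), the bound holds for every $\eps$-lc log Calabi--Yau pair whose underlying variety is birational to a birationally rigid Fano variety.

The first step of the proof is the following comparison. Its constants do not depend on $\eps$.

\begin{theorem}\label{thm:compare}
There are an integer $n=n(d)$ and a constant $C_0=C_0(d,\delta)\ge1$ with the following property. Let $X$ be a $\delta$-lc weak Fano variety of dimension $d$, and let $(X,B)$ be a klt log Calabi--Yau pair. Then $X$ has an $n$-complement $\Lambda$ such that
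\begin{equation}\label{eq:compare}
 A_{X,\Lambda}(E)\le C_0\,A_{X,B}(E)
\end{equation}
for every prime divisor $E$ over $X$.
\end{theorem}

The constants in these statements are not made explicit. We also do not determine the optimal exponent for all rationally connected pairs, since we prove no upper bound when the minimal model program ends with a base of positive dimension. For $d\ge3$ the answer in that generality is different: Proposition~\ref{prop:sylvester} gives toric pairs with Picard number of order at least $\eps^{-(2^d-1)}$. For $d=2$, both $d(d+1)/2$ and $2^d-1$ equal the exponent three of \cite{Bie}.

\subsection{The proof of the upper bound}
We may assume that $K_X+B\sim_\Q0$. Boundedness of complements provides $\Lambda$ such that every divisor of sufficiently small log discrepancy for $B$ is an lc place of $\Lambda$. This does not yet control divisors whose log discrepancy for $B$ is close to one. To reach them, we build a sub-pair on $X\times\Aff^1$ whose log discrepancies are bounded below independently of $\eps$. A divisor violating \eqref{eq:compare} would give a vertical divisor whose multiplicity in the fibre is much larger than its log discrepancy. An estimate of Bie--Du--Yu \cite{BDY} excludes this.

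The pair $(X,\Lambda)$ has a log resolution $(X',\Sigma)$ in a bounded family. Each divisor over $X$ determines a lattice point $u$ in a cone of the dual complex of $\Sigma$, by its orders along the components of $\Sigma$. On each cone the log discrepancy of $B$ is a convex function $\varphi$ with bounded Lipschitz constant. We show that the successive lattice widths of $\{\varphi\le1\}$ are at most constant multiples of
\[
 \eps^{-1},\ \eps^{-2},\ \ldots,\ \eps^{-d}.
\]
Their product gives the exponent $d(d+1)/2$.

It remains to count the divisors above one lattice point $u$. We degenerate $X'$ with weights $u$. By Theorem~\ref{thm:compare}, only a bounded jet of this degeneration matters, and that jet has bounded degree however large $u$ is. A multiplier ideal then shows that $u$ carries $O(1+1/\varphi(u))$ of the divisors to be counted. The sum over $u$ has the same order as the number of lattice points.

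\subsection{Related results and organization}
Bie--Du--Yu \cite{BDY} found the optimal exponents for the upper bound on anticanonical volumes and for an interpolation threshold on varieties of $\eps$-Fano type. They are $2^d-d-1$ and $2^d-1$. We use their relative discrepancy estimate, which they develop from a projection method of Jiao \cite{Jiao}. For torus-invariant divisors on toric varieties, our counting problem belongs to the theory of lattice polytopes with few interior points, studied by Hensley \cite{Hensley}, Lagarias--Ziegler \cite{LZ}, and Pikhurko \cite{Pikhurko}. The exponents there grow exponentially with $d$. The Lipschitz condition is what makes ours quadratic in $d$. That condition is a form of the refined Izumi theorem of Boucksom--Favre--Jonsson \cite{BFJ}, and we prove the case we need directly.

Section~\ref{sec:prelim} contains the notation and the choice of complement. Theorem~\ref{thm:compare} is proved in Section~\ref{sec:compare}, and the lattice estimate in Section~\ref{sec:lattice}. Section~\ref{sec:count} counts divisors and proves the upper bounds. The examples are in Section~\ref{sec:examples}.

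\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We work over $\C$, with $\Q$-divisors, and use the terminology of \cite{KM}. The boundary of a \emph{sub-pair} may have negative coefficients. A sub-pair is \emph{sub-$\eta$-lc} if every prime divisor over it has log discrepancy at least $\eta$. For $0<\eta\le1$, an SNC sub-pair with coefficients at most $1-\eta$ is sub-$\eta$-lc. We write $\Gamma^+$ for the positive part of a divisor $\Gamma$.

We abbreviate $A_{X,\Gamma}$ to $A_\Gamma$, and $A_{X,0}$ to $A_X$. These functions are extended homogeneously to nonnegative multiples of the valuations $\ord_E$. In particular, they vanish on the trivial valuation.

A nonzero rational $q$-canonical form $\theta$ defines the boundary $-q^{-1}\Div\theta$ on every normal model. These sub-pairs are crepant to one another, and their log discrepancy is
\[
 A_\theta(E)=1+q^{-1}\ord_E\theta.
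\]

The $\delta$-lc weak Fano varieties of dimension $d$ form a bounded family \cite[Theorem~1.1]{Bir21}. In Sections~\ref{sec:compare} and \ref{sec:count}, the word \emph{bounded} and the symbols $O(\cdot)$ and $\lesssim$ refer to constants depending only on $d$ and $\delta$, unless other parameters are named.

\subsection{Valuations on a product with a line}
Let $t$ be the coordinate on $\Aff^1$. Let $r$ be the valuation of a prime divisor over $X\times\Aff^1$, and let $r_X$ be its restriction to $\C(X)$. Then $r_X$ is either trivial or equal to $e\ord_F$, for a prime divisor $F$ over $X$ and an integer $e\ge1$. For every sub-pair $(X,\Gamma)$,
\begin{equation}\label{eq:product}
 A_{\Gamma\times\Aff^1+X\times\{0\}}(r)=A_\Gamma(r_X)+b(r),
 \qquad b(r)\ge0,
\end{equation}
where $b(r)$ does not depend on $\Gamma$. To see this, take a smooth model $X_1$ containing $F$ and work over the generic point of $F$. Then $b(r)$ is the log discrepancy of $r$ for the SNC boundary $F\times\Aff^1+X_1\times\{0\}$. If $r_X$ is trivial, omit $F$ and work over the generic point of $X$.

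For rational $a>0$, the \emph{Gauss extension of $\ord_F$ with weight $a$} is the valuation
\[
 \textstyle\sum_if_it^i\longmapsto\min_i(\ord_Ff_i+ia).
\]
It is monomial for the SNC boundary just described, so $b$ vanishes on it. For $a=1$ it is the valuation of a prime divisor.

\subsection{Complements and small discrepancies}
An \emph{$n$-complement} of $X$ is a divisor $\Lambda\ge0$ such that $(X,\Lambda)$ is lc and $n(K_X+\Lambda)\sim0$. The next lemma is a standard application of \cite{HMX} and \cite{Bir19}.

\begin{lemma}\label{lem:complement}
There are $n\in\Z_{>0}$ and $\eta_0\in(0,1)$, depending only on $d$, with the following property. If $X$ is a weak Fano variety of dimension $d$ and $(X,B)$ is a klt log Calabi--Yau pair, then $X$ has an $n$-complement $\Lambda$ such that
\begin{equation}\label{eq:small}
 A_B(E)<\eta_0\quad\Longrightarrow\quad A_\Lambda(E)=0.
\end{equation}
\end{lemma}
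\begin{proof}
By the ACC for lc thresholds and the global ACC \cite[Theorems~1.1 and 1.5]{HMX}, we can choose $\eta_0$ so that the following hold for reduced divisors $S$ in dimension at most $d$.
\begin{enumerate}
\item If $W$ is $\Q$-factorial and $(W,(1-\eta_0)S)$ is lc, then $(W,S)$ is lc.
\item There is no projective lc pair $(F,aS)$ with $S\ne0$, $K_F+aS\equiv0$, and $1-\eta_0\le a<1$.
\end{enumerate}

Only finitely many divisors satisfy $A_B(E)<\eta_0$. Let $W\to X$ be a $\Q$-factorial model extracting exactly the exceptional ones \cite[Corollary~1.4.3]{BCHM}. Let $B_W$ be the crepant boundary, and let $S$ be the sum of its components of coefficient greater than $1-\eta_0$. For small $a>0$, the crepant pullback of $(X,(1-a)B)$ has effective boundary, is klt, and has nef and big anti-log canonical divisor. Hence $W$ is of Fano type.

Run a $-(K_W+S)$-MMP $W\dashrightarrow W'$, and denote push-forwards by primes. The MMP is crepant for $K_W+B_W$, so $(W',B_W')$ is klt. By (i), $(W',S')$ is lc.

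Suppose that the MMP ends with a Mori fibre space. On it $K_{W'}+S'$ is relatively ample, while $K_{W'}+(1-\eta_0)S'$ is relatively anti-nef because $(1-\eta_0)S'\le B_W'$. An intermediate coefficient then contradicts (ii) on a general fibre.

Thus $-(K_{W'}+S')$ is nef. By \cite[Theorem~1.7]{Bir19}, there is an $n$-complement $\Lambda'\ge S'$ with $n=n(d)$. On a common resolution, the pullback of $K_{W'}+S'$ is at least the pullback of $K_W+S$. The crepant transform of $\Lambda'$ on $W$ is therefore at least $S$. Its push-forward to $X$ is the required complement.
\end{proof}

\section{Comparison with a bounded complement}\label{sec:compare}

\subsection{Multiplicities of vertical divisors}
We use the following estimate of Bie--Du--Yu. It is the relative discrepancy bound of \cite[Sections~3--4]{BDY}, over the local ring of $\Aff^1$ at the origin. The case $d=1$ is \cite[Proposition~3.1]{BDY}, and the general case follows by repeated projection using \cite[Proposition~4.1]{BDY}.

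\begin{theorem}[Bie--Du--Yu]\label{thm:BDY}
Given $d,k\ge1$ and $0<\eta\le1$, there is $c=c(d,k,\eta)>0$ with the following property. Let $(\PP^d\times\Aff^1,\Gamma)$ be a sub-$\eta$-lc sub-pair such that $\Gamma^+$ has degree at most $k$ on the generic fibre over $\Aff^1$. Then
\[
 A_\Gamma(r)\ge c\,r(t)
\]
for every divisorial valuation $r$ with $r(t)>0$.
\end{theorem}

No bound is imposed on the degree of $\Gamma$ in the variable $t$. We pass from $\PP^d$ to $X$ by characteristic polynomials, as is done in \cite{BDY}. Fix a very ample divisor $H_X$ on $X$ such that $H_X^d$ and $-K_X\cdot H_X^{d-1}$ are bounded.

\begin{lemma}\label{lem:vertical}
Let $X$ be a $\delta$-lc weak Fano variety of dimension $d$. Let $\theta$ be a rational $q$-canonical form on $X\times\Aff^1$, with boundary $\Gamma$. Suppose that this sub-pair is sub-$\eta$-lc, and that $\Gamma^+$ has $H_X$-degree at most $k$ on the generic fibre. Then $A_\theta(r)\ge c\,r(t)$ for every divisorial valuation with $r(t)>0$, where $c=c(d,\delta,k,\eta)>0$.
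\end{lemma}
\begin{proof}
A general linear projection gives a finite morphism
$\pi:X\times\Aff^1\to\PP^d\times\Aff^1$ of degree $m=H_X^d$. Its branch divisor has bounded degree on the generic fibre. Choose a nonzero rational top form $\theta_0$ on the target and write $\theta=h\,\pi^*\theta_0^{\,q}$. Let $h_1,\ldots,h_m$ be the elementary symmetric functions of the conjugates of $h$. For $h_j\ne0$, put $\theta^{(j)}=h_j\theta_0^{\,qj}$.

Let $\zeta$ be the valuation of a prime divisor over the target. Let $r$ run through the prime divisors above it, with ramification indices $e_r$. The values of the conjugates of $h$ are the numbers $r(h)/e_r$. By the Newton polygon, their minimum is $\min_j\zeta(h_j)/j$. Since $A_{\pi^*\theta_0}(r)=e_rA_{\theta_0}(\zeta)$, we obtain
\begin{equation}\label{eq:push}
 \min_jA_{\theta^{(j)}}(\zeta)=\min_r\frac{A_\theta(r)}{e_r}.
\end{equation}

Thus every $\theta^{(j)}$ defines a sub-$(\eta/m)$-lc sub-pair. Its coefficient along a component of the branch divisor is less than one. By \eqref{eq:push}, its coefficient along any other prime divisor is at most that of $\pi_*\Gamma^+$. Its positive part therefore has degree at most $k+O(1)$ on the generic fibre.

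Theorem~\ref{thm:BDY} applies to all the forms $\theta^{(j)}$ with one constant $c$. For $r$ above $\zeta$ with $r(t)>0$, equation \eqref{eq:push} gives
$A_\theta(r)\ge c\,e_r\zeta(t)=c\,r(t)$.
\end{proof}

\subsection{The auxiliary sub-pair}
\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Take $\Lambda$ from Lemma~\ref{lem:complement}. Since $-K_X$ is semiample, there is an effective $D\sim_\Q-K_X$ such that $(X,D)$ is $(\delta/2)$-lc. Fix a prime divisor $E$ over $X$, and put
\[
 a=A_\Lambda(E)-A_B(E).
\]
We may assume that $a>0$. Choose a positive integer $R$ with $Ra\ge A_D(E)$.

For sufficiently divisible $q\ge2$, let $\omega_B,\omega_\Lambda,\omega_D$ be rational $q$-canonical forms on $X$ with boundaries $B,\Lambda,D$. On $X\times\Aff^1$ define
\[
 \theta_1=\omega_B\Bigl(\frac{dt}t\Bigr)^{q},\qquad
 \theta_2=t^q\,\frac{\omega_B^2}{\omega_\Lambda}\Bigl(\frac{dt}t\Bigr)^{q},\qquad
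 \theta_3=t^{-qR}\,\omega_D\Bigl(\frac{dt}t\Bigr)^{q}.
\]
By \eqref{eq:product}, the function $\Phi=\max_iA_{\theta_i}$ is
\begin{equation}\label{eq:Phi}
 \Phi(r)=b(r)+\max\bigl\{A_B(r_X),\
 2A_B(r_X)-A_\Lambda(r_X)+r(t),\
 A_D(r_X)-R\,r(t)\bigr\}.
\end{equation}

Put $\eta=\min\{\eta_0,\delta/2\}$. We claim that $\Phi(r)\ge\eta$ for every prime divisor $r$ over $X\times\Aff^1$. If $r(t)=0$, then $A_{\theta_3}(r)=A_{D\times\Aff^1}(r)\ge\delta/2$. Suppose that $r(t)\ge1$. If $A_B(r_X)\ge\eta_0$, use the first entry in \eqref{eq:Phi}. Otherwise $A_\Lambda(r_X)=0$ by \eqref{eq:small}, since $r_X$ is trivial or a positive integral multiple of the valuation of a prime divisor. The second entry is then at least one. This proves the claim.

For general $\lambda_1,\lambda_2,\lambda_3\in\C$, define a rational $q$-canonical form $\theta$ by
\[
 \theta^{-1}=\lambda_1\theta_1^{-1}+\lambda_2\theta_2^{-1}+\lambda_3\theta_3^{-1}.
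\]
The order of a sum is at least the least order of its terms, so $A_\theta\le\Phi$.

Take a log resolution of the boundaries of the $\theta_i$ on which the linear system spanned by the $\theta_i^{-1}$ has free moving part. On it the boundary of $\theta$ is
\[
 \sum_F\bigl(1-\Phi(F)\bigr)F+q^{-1}G,
\]
where $G$ is a general member of the moving part. This divisor has SNC support and coefficients at most $1-\eta$. Hence $\theta$ defines a sub-$\eta$-lc sub-pair.

Let $\Gamma$ be the boundary of $\theta$ on the generic fibre of $X\times\Aff^1\to\Aff^1$. Each of $B$, $2B-\Lambda$, and $D$ is at least $-\Lambda$, so $\Gamma\ge-\Lambda$. Thus
\[
 \Gamma^+\le\Gamma+\Lambda\sim_\Q-2K_X,
\]
and $\Gamma^+$ has bounded degree. Lemma~\ref{lem:vertical} applies with a constant $c=c(d,\delta)$, independent of $E$, $R$, and $q$.

Let $r$ be the Gauss extension of $\ord_E$ with weight $a$. Then $b(r)=0$. The first two entries in \eqref{eq:Phi} equal $A_B(E)$, and the third is at most zero. Therefore
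\[
 A_B(E)=\Phi(r)\ge A_\theta(r)\ge c\,a=c\bigl(A_\Lambda(E)-A_B(E)\bigr).
\]
This is \eqref{eq:compare} with $C_0=1+1/c$.
\end{proof}

\section{Lattice points below a convex Lipschitz function}\label{sec:lattice}

We use two classical facts about a convex body $K\subset\R^k$. If $w$ is its centroid, then $-(K-w)\subset k(K-w)$, and hence
\begin{equation}\label{eq:centroid}
 w+\frac1{k+1}(K-K)\subset K.
\end{equation}
The second is Khinchin's flatness theorem; see \cite{KL}. It says that a convex body contains a lattice point if its width in every nonzero integral direction exceeds a constant depending only on the dimension.

\begin{proposition}\label{prop:lattice}
Let $L\ge1$. Let $\varphi:\R_{\ge0}^k\to\R$ be convex, positively homogeneous, rational piecewise linear, and $L$-Lipschitz for the supremum norm. Suppose that $\varphi\ge\eps$ on $\Z_{\ge0}^k\setminus\{0\}$. Then, for every $s\ge\eps$,
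\begin{equation}\label{eq:lattice}
 \#\{u\in\Z_{\ge0}^k:\varphi(u)\le s\}
 \le C(k,L)\,(s/\eps)^k\,\eps^{-k(k-1)/2}.
\end{equation}
\end{proposition}
\begin{proof}
The function $\varphi$ is positive away from the origin. Thus $K=\{\varphi\le\eps/2\}$ is a convex body containing the origin. For a linear form $m$, put
\[
 \|m\|=\max_Km-\min_Km.
\]
Let $\ell_1\le\cdots\le\ell_k$ be the successive minima of this norm on the dual lattice, attained by independent integral forms $m_1,\ldots,m_k$. A lattice point is determined by the values of these forms. On $\{\varphi\le s\}=(2s/\eps)K$, the form $m_j$ takes at most $1+2s\ell_j/\eps$ integral values. It is therefore enough to prove
\begin{equation}\label{eq:widths}
 \ell_{j+1}\le C(k,L)\,\eps^{-j}\qquad(0\le j<k).
\end{equation}
We use induction on $j$. For $j>0$ we may assume that $\ell_{j+1}\ge k\ell_j$, since otherwise the preceding case gives the bound.

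Let $F\subset\R^k$ be the common kernel of $m_1,\ldots,m_j$, and set
\[
 \Omega=F\cap\frac1{k+1}(K-K).
\]
A nonzero integral form on $F\cap\Z^k$ extends to an integral form $m$ outside the span of $m_1,\ldots,m_j$. The Hahn--Banach theorem, followed by rounding the coefficients $a_i$ to integers, gives
\[
 \max_{F\cap(K-K)}m
 =\min_{a\in\R^j}\Bigl\|m+\sum_{i\le j}a_im_i\Bigr\|
 \ge\ell_{j+1}-\frac12\sum_{i\le j}\ell_i
 \ge\frac{\ell_{j+1}}2.
\]
So $\Omega$ has lattice width at least $\ell_{j+1}/(k+1)$ in $F$. It contains two disjoint translates of $\Omega/3$. By the flatness theorem there is $\kappa=\kappa(k)$ such that, for $\lambda=\kappa/\ell_{j+1}$, every translate of $\lambda\Omega$ in $F$ contains two lattice points.

Put $\eta=\eps/(4L)$. Give the $j$-dimensional space $\R^k/F$ the quotient of the supremum norm. The image of $[0,1]^k$ lies in its unit ball. It is therefore covered by $M\le(5/\eta)^j$ sets of diameter at most $\eta$. Apply the pigeonhole principle to $0,\lambda w,\ldots,M\lambda w$ modulo $\Z^k$, where $w$ is the centroid of $K$. We find an integer $1\le i\le M$ such that
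\[
 i\lambda w=z_0+y_0+e,\qquad z_0\in\Z^k,\quad y_0\in F,\quad |e|_\infty\le\eta.
\]
There are two choices of $y\in\lambda\Omega$ for which $y_0+y$ is integral. For at least one of them the lattice point $z=z_0+y_0+y$ is nonzero.

Suppose that $M\lambda\le1$. By \eqref{eq:centroid},
\[
 z+e=i\lambda w+y\in i\lambda(w+\Omega)\subset i\lambda K\subset K.
\]
The coordinates of $z$ are integers greater than $-1$, so $z\in\Z_{\ge0}^k$. The Lipschitz condition gives $\varphi(z)\le\eps/2+L\eta<\eps$, a contradiction. Hence $M\lambda>1$, that is,
\[
 \ell_{j+1}<\kappa M\le\kappa\,(20L/\eps)^j.
\]
This proves \eqref{eq:widths}.
\end{proof}

\section{Toroidal charts and the number of divisors}\label{sec:count}

In this section $X$ is a $\delta$-lc weak Fano variety of dimension $d\ge2$, and $(X,B)$ is an $\eps$-lc log Calabi--Yau pair. We fix the complement $\Lambda$ of Theorem~\ref{thm:compare}.

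\subsection{Bounded charts}
The integral divisor $n\Lambda$ has bounded degree, so $(X,\Lambda)$ lies in a bounded family. Choose a log resolution $p:X'\to X$ in a bounded family. Let $\Sigma=\sum_i\Sigma_i$ be the reduced sum of the exceptional divisors and the strict transform of $\Lambda$. The crepant boundary $\Lambda'$ of $\Lambda$ on $X'$ is at most $\Sigma$. Consequently
\begin{equation}\label{eq:Sigma}
 A_\Sigma\le A_\Lambda\le C_0A_B.
\end{equation}

The coefficients of $\Lambda'$ are bounded, since they are at most one and $\Lambda'\sim_\Q-K_{X'}$ has bounded degree. The divisor $T=\lceil p^*\Lambda\rceil$ is supported on $\Sigma$. Its coefficients are also bounded, because $\Lambda$ is at most a hypersurface section of bounded degree. Choose a very ample divisor $H$ of bounded degree which embeds $X'$ as a projectively normal variety, and such that $H-T$ and all $H-\Sigma_i$ are very ample.

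Let $z\in X'$ be a closed point lying on exactly $k\ge0$ components of $\Sigma$, say $\Sigma_1,\ldots,\Sigma_k$. For $1\le i\le k$, choose a general section $\sigma_i$ of $H$ vanishing on $\Sigma_i$. Choose general sections $\sigma_0,\sigma_{k+1},\ldots,\sigma_d$ of $H$, and a general section $\tau$ of $H$ with $\Div\tau\ge T$. Then
\[
 \pi=(\sigma_0:\cdots:\sigma_d):X'\longrightarrow\PP^d
\]
is a finite morphism. Put $x_i=\sigma_i/\sigma_0$. There is an affine neighbourhood $U\subset\{\sigma_0\ne0\}$ of $z$ such that:
\begin{enumerate}
\item $(x_1,\ldots,x_d):U\to\Aff^d$ is \'etale;
\item on $U$ we have $\Div\tau=T$, $\Div x_i=\Sigma_i$ for $1\le i\le k$, and no other component of $\Sigma$;
\item $Z=U\cap\Sigma_1\cap\cdots\cap\Sigma_k$ is irreducible.
\end{enumerate}
We call these data a \emph{chart}. By Noetherian induction on the family, a bounded number of charts, themselves in a bounded family, can be chosen so that their sets $Z$ cover $X'$.

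For each chart fix a closed affine embedding of $U$ whose coordinates include the affine coordinates of $\{\sigma_0\ne0\}$, again in a bounded family. The \emph{degree} of a regular function is the least degree of a polynomial representing it. The derivations $\partial/\partial x_i$ raise degrees by a bounded amount.

Choose a positive integer $q$ and $f\in\C(X)$ with $\Div f=q(B-\Lambda)$. There is no bound on $q$. In a given chart put
\[
 g=f\,(\tau/\sigma_0)^q.
\]
Since $f\tau^q$ is a section of $qH$, the function $g$ is regular on $\{\sigma_0\ne0\}$ and has degree at most $q$. Let $v$ be a divisorial valuation centred in $U$, and put $u=(v(x_1),\ldots,v(x_k))$. From $A_B(v)=A_\Lambda(v)-v(f)/q$ we obtain
\begin{equation}\label{eq:chart}
 A_B(v)=A_\Sigma(v)+\ell(u)-\frac{v(g)}q,
 \qquad
 \ell(u)=\sum_{i\le k}\bigl(A_\Lambda(\Sigma_i)+\ord_{\Sigma_i}T\bigr)u_i.
\end{equation}
The linear form $\ell$ has bounded coefficients.

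Expand $g$ along $Z$:
\begin{equation}\label{eq:taylor}
 g=\sum_{\alpha\in\Z_{\ge0}^k}g_\alpha x^\alpha,\qquad
 g_\alpha=\frac{\partial^\alpha g}{\alpha!}\Big|_Z,\qquad
 \deg g_\alpha\lesssim q+|\alpha|.
\end{equation}
For $u\in\R_{\ge0}^k$ put
\[
 \nu(u)=\min\{\langle u,\alpha\rangle:g_\alpha\ne0\},
 \qquad
 \varphi(u)=\ell(u)-\nu(u)/q.
\]
When $k=0$, both $\nu$ and $\varphi$ are zero.

\begin{lemma}\label{lem:lipschitz}
The function $\nu$ is $qH^d$-Lipschitz for the supremum norm. The function $\varphi$ satisfies the hypotheses of Proposition~\ref{prop:lattice} with bounded $L$.
\end{lemma}
\begin{proof}
The norm $\Nm(g)$ under $\pi$ is a nonzero polynomial in $x_1,\ldots,x_d$ of degree at most $qH^d$. It is divisible by $g$ in $\cO(U)$, and hence in $\C(Z)[[x_1,\ldots,x_k]]$.

Let $\alpha$ be a vertex of the Newton polyhedron of $g$. Choose a positive weight with rationally independent entries whose minimum on the polyhedron is attained at $\alpha$. Initial monomials for this weight are multiplicative, so $x^\alpha$ divides the initial monomial of $\Nm(g)$. Therefore $|\alpha|\le qH^d$. The minimum defining $\nu$ may be taken over the vertices, which proves the first assertion.

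It follows that $\varphi$ is convex, homogeneous, rational piecewise linear, and Lipschitz with bounded constant. For a nonzero integral $u\ge0$, the monomial valuation $v_u$ with weights $u$ is a positive integral multiple of the valuation of a prime divisor. It has $A_\Sigma(v_u)=0$ and $v_u(g)=\nu(u)$. By \eqref{eq:chart}, $\varphi(u)=A_B(v_u)\ge\eps$.
\end{proof}

\subsection{Approximation by finitely many valuations}
The next lemma combines approximation by multiplier ideals with the retraction of a valuation to an SNC pair; for the latter see \cite{JM}.

\begin{lemma}\label{lem:finite}
Let $S$ vary in a bounded family of smooth closed subvarieties of affine space, and put $V=S\times\Aff^1$, with last coordinate $t$. Given $M,\kappa,\gamma>0$, there is $N_0$ with the following property.

For every $q\ge1$ and every nonzero $G\in\cO(V)$ of degree at most $\kappa q$, there is a set $\cT$ of at most $N_0$ prime divisors over $V$ such that, whenever $v$ is a prime divisor over $V$ with $v(t)=1$ and $A_V(v)\le M$, some $r\in\cT$ satisfies
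\[
 r(t)=1,\qquad 0\le v(G)-r(G)\le\gamma q,
\]
and either $r=v$ or $A_V(r)\le A_V(v)-1$.
\end{lemma}
\begin{proof}
Choose an integer $a\ge M/\gamma$, and let $\cJ$ be the multiplier ideal of $(a/q)\Div G$. Subadditivity \cite[Theorem~9.5.20]{Laz} gives $G^a\in\cJ^q$. Together with the definition of $\cJ$, this gives
\begin{equation}\label{eq:multiplier}
 \frac aq\,v(G)-A_V(v)\le v(\cJ)\le\frac aq\,v(G)
\end{equation}
for every divisorial valuation $v$ centred on $V$.

Take a smooth projective compactification of $V$ in a bounded family, dominating its projective closure. The divisor $(a/q)\Div G$ extends to an effective divisor $\Q$-linearly equivalent to $a\lceil\kappa\rceil$ times the pullback of a hyperplane. By uniform global generation \cite[Proposition~9.4.26]{Laz}, its multiplier ideal is generated by sections of a line bundle independent of $G$ and $q$. Thus the ideals $\cJ$ lie in a bounded family.

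Choose a log resolution $W\to V$ of $t\cJ$ in a bounded family. Let $\Delta=\sum_i\Delta_i$ be a reduced SNC divisor on $W$, with boundedly many strata, which contains the exceptional divisors and the zeros of $t\cJ$.

Given $v$, let $r$ be the monomial valuation with weights $v(\Delta_i)$ at the smallest stratum of $\Delta$ containing the centre of $v$. Then $r\le v$ on $\cO(V)$, and
\[
 r(t)=v(t)=1,\qquad r(\cJ)=v(\cJ),\qquad A_V(v)-A_V(r)=A_{W,\Delta}(v).
\]
The last number is a nonnegative integer, and it vanishes only if $r=v$. The weights of $r$ are nonnegative integers with sum at most $A_V(r)\le M$, so there are boundedly many possibilities for $r$. Finally, \eqref{eq:multiplier} gives
$(a/q)(v(G)-r(G))\le A_V(v)\le M$.
\end{proof}

\subsection{The divisors above a lattice point}
Fix a chart. For $u\in\Z_{>0}^k$, let $\cE_u$ be the set of prime divisors $E$, exceptional over $X$, such that $A_B(E)\le1$, the generic point of the centre of $E$ on $X'$ lies in $Z$, and $\ord_Ex_i=u_i$ for $1\le i\le k$. When $k=0$, there is just one such set, indexed by the empty vector.

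\begin{proposition}\label{prop:fibre}
If $k=0$, then $\#\cE_u$ is bounded. If $k\ge1$ and $\cE_u\ne\varnothing$, then
\[
 \varphi(u)\lesssim1,\qquad \#\cE_u\lesssim\frac1{\varphi(u)}.
\]
\end{proposition}
\begin{proof}
\emph{Step 1: the degeneration.}
Let $\cV$ be the base change of the smooth morphism $(x_1,\ldots,x_k):U\to\Aff^k$ under
\[
 \Gm^k\times\Aff^1\longrightarrow\Aff^k,\qquad
 (y,t)\longmapsto(t^{u_1}y_1,\ldots,t^{u_k}y_k).
\]
It is a smooth variety with function field $\C(X)(t)$. Its fibre over $t=0$ is $S=Z\times\Gm^k$, which does not depend on $u$. The form
\[
 \frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_k}{x_k}
 \wedge dx_{k+1}\wedge\cdots\wedge dx_d\wedge\frac{dt}t
\]
generates $K_\cV+S$. Hence $(\cV,S)$ is crepant to $(X'\times\Aff^1,\Sigma\times\Aff^1+X'\times\{0\})$ on valuations centred on $\cV$.

On $\cV$ we have $g=t^{\nu(u)}\widetilde g$, where $\widetilde g$ is regular, is not identically zero on $S$, and has the expansion
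\begin{equation}\label{eq:twisted}
 \widetilde g=\sum_\alpha g_\alpha\,y^\alpha\,t^{\langle u,\alpha\rangle-\nu(u)}.
\end{equation}
For a prime divisor $r$ over $\cV$ with $r(t)=1$, put
\[
 \Psi(r)=\varphi(u)+A_{\cV,S}(r)-\frac{r(\widetilde g)}q.
\]
We have $r_X(x_i)=u_i$ for $1\le i\le k$. Equations \eqref{eq:product} and \eqref{eq:chart} give
\[
 A_{\cV,S}(r)=A_\Sigma(r_X)+b(r),\qquad \Psi(r)=A_B(r_X)+b(r).
\]
By \eqref{eq:Sigma} and $C_0\ge1$, it follows that
\begin{equation}\label{eq:Psi}
 \Psi(r)\ge A_{\cV,S}(r)/C_0.
\end{equation}

For $E\in\cE_u$, let $v_E$ be the Gauss extension of $\ord_E$ with weight one. It determines $E$. Since $v_E(y_i)=0$, it has a centre on $\cV$, contained in $S$. Moreover
\begin{equation}\label{eq:vE}
 \Psi(v_E)=A_B(E)\le1,\qquad A_{\cV,S}(v_E)=A_\Sigma(E)\le C_0.
\end{equation}

\emph{Step 2: truncation.}
Let $M$ be a positive integer. Consider a nonzero term of \eqref{eq:twisted} whose exponent of $t$ is less than $Mq$. The vector $u'=u-(\frac12,\ldots,\frac12)$ is nonnegative, and Lemma~\ref{lem:lipschitz} gives
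\[
 \nu(u)-\tfrac12qH^d\le\nu(u')\le\langle u',\alpha\rangle
 <\nu(u)+Mq-\tfrac12|\alpha|.
\]
Therefore $|\alpha|<q(H^d+2M)$. By \eqref{eq:taylor}, the sum $G_M$ of all these terms is a regular function on $V=S\times\Aff^1$ with
\begin{equation}\label{eq:degree}
 \deg G_M\lesssim Mq.
\end{equation}
The implied constant does not depend on $u$.

Taking $M=1$, we see that $\widetilde g|_S$ has degree $O(q)$. By B\'ezout's theorem there is a bounded integer $\mu$ such that $\Div(\widetilde g|_S)$ has fewer than $\mu q$ components, counted with multiplicity, and multiplicity less than $\mu q$ at every point. Thus $(S,(\mu q)^{-1}\Div(\widetilde g|_S))$ is klt. Inversion of adjunction \cite[Theorem~5.50]{KM} and \eqref{eq:vE} give
\begin{equation}\label{eq:order}
 v_E(\widetilde g)\le\mu q\,A_{\cV,S}(v_E)\le\mu C_0q.
\end{equation}
Since $\Psi(v_E)\le1$, we obtain $\varphi(u)\le1+\mu C_0$.

Now fix a bounded integer $M>(\mu+1)C_0+1$, and put $G=G_M$. Both $\cV$ and $V$ are \'etale over $\Aff^{d-k}\times\Gm^k\times\Aff^1$, with the same fibre $S$ over $t=0$. They therefore have a common \'etale neighbourhood of $S$ which induces the identity on $S$. Through it we identify their divisorial valuations centred in $S$. This preserves log discrepancies.

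On this neighbourhood $\widetilde g\equiv G\pmod{t^{Mq}}$. Hence, for $r(t)=1$, we have $r(\widetilde g)=r(G)$ as soon as one of these numbers is less than $Mq$. By \eqref{eq:order}, this applies to $v_E$.

\emph{Step 3: divisors with $A_\Sigma(E)\ne1$.}
By \eqref{eq:degree}, we may apply Lemma~\ref{lem:finite} to $G$, with $\gamma=1/(2C_0)$. We obtain a set $\cT$ of bounded size. For $E\in\cE_u$ we have $A_V(v_E)=A_\Sigma(E)+1\le M$. Let $r\in\cT$ be the valuation associated with $v_E$. Since $r(G)\le v_E(G)<Mq$, we have $r(G)=r(\widetilde g)$.

Suppose that $r\ne v_E$. Then
\[
 j=A_{\cV,S}(v_E)-A_{\cV,S}(r)
\]
is a positive integer. By \eqref{eq:Psi} and \eqref{eq:vE},
\[
 0\le\frac{A_{\cV,S}(r)}{C_0}\le\Psi(r)
 \le\Psi(v_E)-j+\gamma\le1-j+\frac1{2C_0}.
\]
It follows that $j=1$ and that the integer $A_{\cV,S}(r)$ is zero. Thus $A_\Sigma(E)=1$. Every $E\in\cE_u$ with $A_\Sigma(E)\ne1$ therefore has $v_E\in\cT$, and the number of these divisors is bounded.

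If $k=0$, the centre of $E$ on $X'$ is not contained in $\Sigma$. Since $E$ is exceptional over $X$, that centre has codimension at least two. So $A_\Sigma(E)\ge2$, and the proof is complete in this case.

\emph{Step 4: divisors with $A_\Sigma(E)=1$.}
Let $k\ge1$. Here $A_\cV(v_E)=2$. On a smooth variety, a divisor of log discrepancy two is obtained by blowing up the generic point of a subvariety of codimension two. Thus $v_E$ is the multiplicity along a prime divisor $W$ of $S$. The inequality $\Psi(v_E)\le1$ gives
\[
 q\,\varphi(u)\le v_E(\widetilde g)\le\ord_W(\widetilde g|_S).
\]
There are at most $\mu/\varphi(u)$ such divisors $W$. Together with Step~3 and the bound on $\varphi(u)$, this proves the proposition.
\end{proof}

\subsection{Proof of the upper bounds}
\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
The nef divisor $-(K_X+B)$ is semiample, by the base-point-free theorem on the weak Fano variety $X$. Add to $B$ a general $\Q$-divisor in this class with small coefficients. This can only increase $N(X,B;s)$, and the new pair is $(\eps/2)$-lc. We may therefore assume that $(X,B)$ is log Calabi--Yau.

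In a chart with $1\le k\le d$, Lemma~\ref{lem:lipschitz} and Proposition~\ref{prop:lattice} give
\begin{equation}\label{eq:count}
 \#\{u\in\Z_{>0}^k:\varphi(u)\le s\}\lesssim s^d\eps^{-d(d+1)/2}
 \qquad(s\ge\eps).
\end{equation}

Suppose first that $s<1/C_0$. If $A_B(E)\le s$, then \eqref{eq:Sigma} shows that the integer $A_\Sigma(E)$ is zero. So $\ord_E=v_u$ in one of the charts, with $\varphi(u)\le s$. The number of charts is bounded, and \eqref{eq:count} proves \eqref{eq:main}.

For $1/C_0\le s\le1$, it suffices to treat $s=1$. Every divisor counted by $N(X,B;1)$ belongs to a set $\cE_u$ of one of the charts. By Proposition~\ref{prop:fibre}, the charts with $k=0$ contribute $O(1)$. In any other chart, only points with $\varphi(u)\le C_1$ contribute, for a bounded $C_1$. Divide them into the ranges $2^i\eps\le\varphi(u)<2^{i+1}\eps$. Proposition~\ref{prop:fibre} and \eqref{eq:count} give
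\[
 \sum_u\#\cE_u
 \lesssim\eps^{-d(d+1)/2}
 \sum_{\substack{i\ge0\\2^i\eps\le C_1}}(2^i\eps)^{d-1}
 \lesssim\eps^{-d(d+1)/2}.
\]
The last step uses $d\ge2$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Corollary~\ref{cor:picard}]
Let $Y\dashrightarrow X$ be the contraction in (i), and let $B$ be the push-forward of $\Theta$. The two pairs are defined by the same pluricanonical form, so $(X,B)$ is an $\eps$-lc log Calabi--Yau pair. Every contracted prime divisor $E$ of $Y$ has $A_B(E)=A_\Theta(E)\le1$. These divisors generate the kernel of $\Cl(Y)\to\Cl(X)$. Hence
\[
 \rho(Y)\le\rank\Cl(Y)\le\rank\Cl(X)+N(X,B;1).
\]
The resolution $X'$ has $H^1(X',\cO_{X'})=0$ and lies in a bounded family. Thus $\rank\Cl(X)\le b_2(X')$ is bounded, and (i) follows.

For (ii), take a small $\Q$-factorialization of $Y$ and then a $\Q$-factorial terminal model $W$, extracting only divisors of log discrepancy at most one for the zero boundary \cite[Corollary~1.4.3]{BCHM}. The crepant transform of $\Theta$ on $W$ is effective, and $\rho(Y)\le\rho(W)$. Since $W$ is uniruled, a $K_W$-MMP ends with a Mori fibre space \cite[Corollary~1.3.3]{BCHM}. If its base is a point, its total space is a terminal Fano variety. We then apply (i) to $W$ with $\delta=1$.
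\end{proof}

\section{Examples and optimal exponents}\label{sec:examples}

Both examples are built from lattice polytopes. The first proves the optimality assertions. The second shows that the contraction in Corollary~\ref{cor:picard}(i) is needed for $d\ge3$. In this section $d\ge2$, and implied constants depend only on $d$.

\subsection{Pairs defined by polytopes}
Let $P\subset\R^d$ be a lattice polytope with the origin in its interior. Put $\psi(u)=\min\{\lambda\ge0:u\in\lambda P\}$.

\begin{lemma}\label{lem:toric}
Suppose that $\eps\le1/2$ and that $\psi\ge\eps$ on $\Z^d\setminus\{0\}$. Let $Y$ be a projective toric variety whose primitive ray generators lie in $P$. Then $Y$ has an $\eps$-lc log Calabi--Yau boundary $\Theta$ such that the toric divisor of each primitive $u\in\Z^d$ has log discrepancy $\psi(u)$.
\end{lemma}
\begin{proof}
Let $Q=\{m:\langle m,u\rangle\ge-1\text{ for all }u\in P\}$. Choose $q\ge2$ such that $qQ$ is a lattice polytope, and let $h$ be a general Laurent polynomial with Newton polytope $qQ$. Let $\Theta$ be the sum of the reduced toric boundary and $q^{-1}\Div h$. Then $K_Y+\Theta\sim_\Q0$.

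The crepant coefficient of the toric divisor of $u$ is $1+\min_Q\langle\cdot,u\rangle=1-\psi(u)$. In particular, $\Theta\ge0$. On a smooth toric model whose cones are domains of linearity of $\psi$, the remaining part of $\Div h$ is a general member of a free linear system. The crepant boundary there has SNC support and coefficients at most $1-\eps$.
\end{proof}

By star subdivisions, we can choose $Y$ to be $\Q$-factorial and to have all the primitive lattice points of $P$ as its ray generators. Its Picard number is then the number of these points minus $d$.

We count primitive points by their first two coordinates. Let $\phi$ be Euler's function. An interval of length $l\ge a$ contains at least $l\phi(a)/(2a)$ integers coprime to $a$, and
\begin{equation}\label{eq:euler}
 \sum_{1\le a\le x}\frac{\phi(a)}a=\frac6{\pi^2}\,x+O(\log x)
 \qquad(x\ge2).
\end{equation}

\subsection{Optimal growth over projective space}
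\begin{proposition}\label{prop:example}
For $n\ge2$ put $\eps_n=1/(2n+1)$. There is an $\eps_n$-lc log Calabi--Yau pair $(\PP^d,B_n)$ with
\[
 N(\PP^d,B_n;s)\gtrsim s^dn^{d(d+1)/2}\qquad(1/n\le s\le1).
\]
It has a crepant model $Y_n\to\PP^d$ with effective boundary and $\rho(Y_n)\gtrsim n^{d(d+1)/2}$.
\end{proposition}
\begin{proof}
Set
\[
 \Delta=\conv(e_1,\ldots,e_d,-e_1-\cdots-e_d),\qquad
 \Pi=\prod_{j=1}^d[n^j,2n^j],\qquad
 P=\conv(\Delta\cup\Pi).
\]
We claim that $\psi\ge\eps_n$ on nonzero lattice points. Let $z\in\Z^d$ satisfy $a:=\psi(z)<\eps_n$. Then $z=x+y$ with $|x|_\infty\le a$ and $y\in\lambda\Pi$, where $0\le\lambda\le a$.

Suppose that $\lambda\le an^{1-j}$, as holds for $j=1$. Then
\[
 |z_j|\le a+2\lambda n^j\le(2n+1)a<1,
\]
so $z_j=0$. This gives $\lambda n^j\le y_j=-x_j\le a$, which is the same hypothesis for $j+1$. By induction $z=0$, proving the claim.

Lemma~\ref{lem:toric} now defines $B_n$ on $\PP^d$. Put $m=\lfloor sn\rfloor\ge sn/2$. The box
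\[
 \frac mn\,\Pi=\prod_{j=1}^d[mn^{j-1},2mn^{j-1}]
\]
lies in $sP$. Its second side has length $mn\ge2m$. By \eqref{eq:euler}, the sum of $\phi(a)/a$ over the integers $m\le a\le2m$ is $\gtrsim m$. The box therefore contains $\gtrsim m^dn^{d(d-1)/2}$ points whose first two coordinates are coprime. Each defines an exceptional divisor over $\PP^d$ with log discrepancy at most $s$. This proves the first assertion.

For the second, subdivide the fan of $\PP^d$ at all primitive lattice points of $P$.
\end{proof}

\subsection{Faster growth without the contraction}
The following simplices are of the Sylvester type used by Lagarias--Ziegler \cite{LZ} and Ambro \cite{Ambro}.

\begin{proposition}\label{prop:sylvester}
For all sufficiently large $n$ there is a $(1/n)$-lc log Calabi--Yau pair $(Y,\Theta)$ of dimension $d$, with $Y$ toric and $\rho(Y)\gtrsim n^{2^d-1}$.
\end{proposition}
\begin{proof}
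Define $n_1=n$ and $n_{i+1}=n_i(n_i+1)$. Put $c_i=n_i+1$ for $i<d$, and $c_d=2n_d$. Since $1/(n_i+1)=1/n_i-1/n_{i+1}$, we have
\[
 \sum_{i=1}^d\frac1{c_i}=\frac1n-\frac1{c_d}.
\]
The lattice simplex $P=\conv(0,c_1e_1,\ldots,c_de_d)-(n,\ldots,n)$ therefore satisfies
\[
 \operatorname{int}\Bigl(\frac1nP\Bigr)
 =\Bigl\{x:\ x_i>-1\text{ for all }i,\quad
 \sum_i\frac{x_i}{c_i}<\frac1{c_d}\Bigr\}.
\]
As $c_i\le c_d$, the origin is the only lattice point in this set. Thus $\psi\ge1/n$ on nonzero lattice points.

The simplex $P$ contains the box $\prod_i[-n,-n+c_i/d]$, and $c_i\ge n^{2^{i-1}}$. For large $n$, equation \eqref{eq:euler} shows that this box contains $\gtrsim c_1\cdots c_d\ge n^{2^d-1}$ primitive points. Lemma~\ref{lem:toric} gives the required pair.
\end{proof}

Since $3\eps_n\ge1/n$, Proposition~\ref{prop:example} proves the optimality assertions in Theorem~\ref{thm:main} and Corollary~\ref{cor:picard}. Whether the exponent $2^d-1$ of Proposition~\ref{prop:sylvester} is optimal for all rationally connected log Calabi--Yau pairs is not decided here.

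\begin{thebibliography}{99}

\bibitem{Ambro}
F.~Ambro, \emph{Variation of log canonical thresholds in linear systems}, Int. Math. Res. Not. (2016), no.~14, 4418--4448.

\bibitem{Bie}
P.~Bie, \emph{Sharp quadratic bounds for anticanonical volumes of weak Fano surfaces}, arXiv:2609.06845.

\bibitem{BDY}
P.~Bie, P.~Du, and Z.~Yu, \emph{Sharp polynomial upper bounds for anticanonical volumes}, arXiv:2610.10537.

\bibitem{Bir19}
C.~Birkar, \emph{Anti-pluricanonical systems on Fano varieties}, Ann. of Math. (2) \textbf{190} (2019), 345--463.

\bibitem{Bir21}
C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. (2) \textbf{193} (2021), 347--405.

\bibitem{BirFT}
C.~Birkar, \emph{Boundedness of Fano type fibrations}, arXiv:2209.08797.

\bibitem{BCHM}
C.~Birkar, P.~Cascini, C.~D.~Hacon, and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

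\bibitem{BFJ}
S.~Boucksom, C.~Favre, and M.~Jonsson, \emph{A refinement of Izumi's theorem}, arXiv:1209.4104.

\bibitem{HMX}
C.~D.~Hacon, J.~McKernan, and C.~Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. (2) \textbf{180} (2014), 523--571.

\bibitem{Hensley}
D.~Hensley, \emph{Lattice vertex polytopes with interior lattice points}, Pacific J. Math. \textbf{105} (1983), 183--191.

\bibitem{Jiao}
Jiao, preprint, arXiv:2610.05638, as cited in \cite{BDY}.

\bibitem{JM}
M.~Jonsson and M.~Musta\c{t}\u{a}, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012), 2145--2209.

\bibitem{KL}
R.~Kannan and L.~Lov\'asz, \emph{Covering minima and lattice-point-free convex bodies}, Ann. of Math. (2) \textbf{128} (1988), 577--602.

\bibitem{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

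\bibitem{LZ}
J.~C.~Lagarias and G.~M.~Ziegler, \emph{Bounds for lattice polytopes containing a fixed number of interior points in a sublattice}, Canad. J. Math. \textbf{43} (1991), 1022--1035.

\bibitem{Laz}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{Pikhurko}
O.~Pikhurko, \emph{Lattice points in lattice polytopes}, Mathematika \textbf{48} (2001), 15--24.

\end{thebibliography}
\end{document}
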